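\documentclass[12pt,letterpaper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}
\newcommand{\ave}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Iterated commutators with one arbitrary operator]{Upper Bound for Multi-parameter Iterated Commutators with One Arbitrary Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

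\begin{document}

\begin{abstract}
We show that the product BMO upper bound for iterated commutators remains true when one of the Calder\'on-Zygmund operators is replaced by an arbitrary bounded operator, subject only to the necessary condition that it satisfy the one-parameter commutator estimate. On $L^2$, the other operators may have Dini kernels or be Fourier multipliers with Dini symbols. For H\"older kernels, the result holds on $L^p$ with values in any UMD space. A counterexample shows that two arbitrary operators cannot be allowed.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{DO}, L. Dalenc and Y. Ou showed that the product BMO norm of $b$ controls the iterated commutator of $M_b$ with any $t$ Calder\'on-Zygmund operators acting in the separate variables of $\R^{\vec d}=\R^{d_1}\times\cdots\times\R^{d_t}$. For $t=1$ this is the theorem of R. Coifman, R. Rochberg and G. Weiss \cite{CRW}, which also holds for many operators without any kernel smoothness. We ask how much of the Calder\'on-Zygmund structure the multi-parameter result needs.

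Given bounded linear operators $T_i$ on $L^p(\R^{d_i})$, $1<p<\infty$, let $\cC_p(T_1,\ldots,T_t)\in[0,\infty]$ be the best constant in the upper bound
\begin{equation}\label{upper}
\|[\ldots[[M_b,T_1],T_2]\ldots,T_t]\|_{L^p\to L^p}\leq \cC_p(T_1,\ldots,T_t)\|b\|_{BMO_{prod}},\qquad b\in L^\infty.
\end{equation}
The index is dropped when $p=2$, and we write $\cC_{p,E}$ when $L^p$ is replaced by the Bochner space $L^p(E)$. Testing on tensor products gives $\cC(T_1,\ldots,T_t)\gtrsim\prod_i\cC(T_i)$. The strongest conceivable theorem would therefore say that (\ref{upper}) holds whenever every $T_i$ satisfies the one-parameter estimate $\cC(T_i)<\infty$.

For Hilbert transforms, (\ref{upper}) is due to S. Ferguson and C. Sadosky \cite{FS}. M. Lacey, S. Petermichl, J. Pipher and B. Wick \cite{LPPW} treated smooth convolution kernels, and \cite{DO} covers all H\"older continuous ones. Two-weight versions were obtained by I. Holmes, S. Petermichl and B. Wick \cite{HPW}, by K. Li, H. Martikainen and E. Vuorinen \cite{LMV}, and by E. Airta \cite{A}. The weakest kernel hypothesis we have found in the literature is that of E. Airta, H. Martikainen and E. Vuorinen \cite{AMV}, whose two-weight theorem for $t=2$ requires moduli of continuity with $\int_0^1\omega(s)\log^{3/2}(e/s)\,ds/s<\infty$. The reverse inequality for Hilbert transforms has recently been disproved \cite{Neh}, and we are concerned only with the upper bound.

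Here we show that exactly one of the operators can be arbitrary. Let $\omega$ be increasing with $[\omega]:=\int_0^1\omega(s)\,ds/s<\infty$. A bounded operator $T$ on $L^2(\R^d)$ will be called a \emph{Dini operator} in either of the following cases.
\begin{itemize}
\item[(K)] $T$ is a Calder\'on-Zygmund operator whose kernel satisfies $|K(x,y)|\leq C_K|x-y|^{-d}$ and, for $|x-x'|\leq|x-y|/2$,
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\leq\omega\Big(\frac{|x-x'|}{|x-y|}\Big)|x-y|^{-d}.
\]
We set $\|T\|_{Dini}=\|T\|+C_K+[\omega]$.
\item[(M)] $T$ is a Fourier multiplier whose symbol satisfies $|\sigma(\xi)-\sigma(\eta)|\leq\omega(|\xi-\eta|/|\xi|)$ for $|\xi-\eta|\leq|\xi|/2$. We set $\|T\|_{Dini}=\|\sigma\|_\infty+[\omega]$.
\end{itemize}

Our main theorem reads as follows.

\begin{thm}\label{main}
Let $T_1$ be any bounded linear operator on $L^2(\R^{d_1})$, and let $T_i$ be a Dini operator on $\R^{d_i}$ for $2\leq i\leq t$. Then
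\[
c\prod_{i=1}^t\cC(T_i)\leq\cC(T_1,\ldots,T_t)\leq C\,\cC(T_1)\prod_{i=2}^t\|T_i\|_{Dini},
\]
where $c,C>0$ depend only on $\vec d$. In particular, if none of $T_2,\ldots,T_t$ is a pointwise multiplication, the product BMO upper bound holds on $L^2$ if and only if $\cC(T_1)<\infty$.
\end{thm}

Dini operators satisfy $\cC(T)\lesssim\|T\|_{Dini}$, so $T_1$ may be one of them. Thus the theorem contains that of \cite{DO}, and on unweighted $L^2$ it removes the logarithm from \cite{AMV}. It also applies when none of the $T_i$ is bounded on any $L^p$ with $p\neq2$ (Remark \ref{chirp}). Another consequence concerns rough kernels, whose one-parameter commutators were studied by G. Hu \cite{Hu}.

\begin{cor}\label{rough}
If $d\geq2$ and $\Omega\in L(\log L)^2(S^{d-1})$ has mean zero, then convolution with $\mathrm{p.v.}\,\Omega(x/|x|)|x|^{-d}$ is a Dini operator. Hence $\cC(T_1,\ldots,T_t)<\infty$ for any collection of such operators.
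\end{cor}

For the H\"older kernels of \cite{DO}, we obtain all exponents and vector-valued functions.

\begin{thm}\label{umd}
Let $1<p<\infty$ and let $E$ be a UMD space. Let $T_1$ be any bounded linear operator on $L^p(\R^{d_1};E)$, and let $T_2,\ldots,T_t$ be Calder\'on-Zygmund operators with $\delta$-standard kernels. Then
\[
\cC_{p,E}(T_1,\ldots,T_t)\leq C(\vec d,\delta,p,E)\,\cC_{p,E}(T_1)\prod_{i=2}^t\|T_i\|_{CZ}.
\]
The right side is finite if $T_1$ is also such a Calder\'on-Zygmund operator.
\end{thm}

Neither a lattice structure nor Pisier's property $(\alpha)$ is assumed, although these are the usual hypotheses of the vector-valued product theory \cite{HMV}. Finally, the strongest conceivable theorem mentioned above is false.

\begin{thm}\label{counter}
There are operators $T_1,T_2$, bounded on $L^p(\R)$ and with $\cC_p(T_1),\cC_p(T_2)<\infty$ for all $1<p<\infty$, such that $\cC(T_1,T_2)=\infty$. Moreover, $T_2$ is bounded on $L^p(w)$ for all $1<p<\infty$ and $w\in A_p$.
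\end{thm}

Since nothing is known about the structure of $T_1$, it cannot be expanded into dyadic shifts as in \cite{DO}. We absorb it instead into an operator-valued symbol in the next variable. The whole proof then rests on a one-parameter estimate, which can be iterated, and no multi-parameter paraproducts appear. By duality this estimate concerns an arbitrary bilinear map with values in $L^1$. It is related to the bilinear theory on triples of UMD spaces in \cite{DLMV}, which does not apply because $L^1$ is not UMD. The maximal function is unavailable in this generality, and Davis' inequality takes its place. The idea behind Theorem \ref{counter} is the familiar fact that a bounded map on $\ell^\infty$ need not be completely bounded \cite{Pa}.

Section 2 collects background on dyadic shifts, martingales and product BMO. Section 3 contains the one-parameter estimate. It is iterated in Section 4 to give the positive results, and the counterexample is constructed in Section 5.

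\section{Preliminaries}

Pairings $\pair{\cdot}{\cdot}$ are bilinear, and $T^*$ denotes the transpose. Implicit constants may depend on the dimensions, on $p$ and $\delta$, and on UMD constants. If $X$ is UMD and $1<p<\infty$, then so are $X^*$ and $L^p(X)$, and the Haar expansion is unconditional in $L^p(X)$; see \cite{HNVW}.

\subsection{Dyadic shifts and representation theorem}

Let $\D$ be a dyadic grid in $\R^d$ and $\D_k$ its cubes of side $2^{-k}$. We write $E_k$ for the corresponding conditional expectation, $\Delta_k=E_{k+1}-E_k$, and $\Delta_I=1_I\Delta_k$ for $I\in\D_k$. The cancellative Haar functions are denoted by $h_I$, and $f_I=\int fh_I$. The sum over the $2^d-1$ Haar functions of a cube is left implicit. Note that $h_I^2=1_I/|I|$. Cancellative shifts and paraproducts are the operators
\[
S^{ij}f=\sum_K\sum_{I^{(i)}=J^{(j)}=K}a_{IJK}f_Ih_J,\qquad \pi_af=\sum_k\Delta_ka\,E_kf,
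\]
where $I^{(i)}$ is the $i$-th ancestor of $I$ and $|a_{IJK}|\leq|I|^{1/2}|J|^{1/2}/|K|$. We call $\pi_a$ normalized if $\sum_{J\subset I}|a_J|^2\leq|I|$ for all $I$. On $L^p(X)$ with $X$ UMD, one has $\|S^{ij}\|\lesssim1+\max(i,j)$, and $\|\pi_a\|\lesssim1$ for normalized $\pi_a$; see \cite{Fi,HH}. We use T. Hyt\"onen's theorem \cite{Hy} in the following form.

\begin{thm}\label{repre}
A Calder\'on-Zygmund operator $T$ with a $\delta$-standard kernel is, in the weak sense, an average over dyadic grids of operators
\[
c\|T\|_{CZ}\Big(\pi_a+\pi_{a'}^*+\sum_{i,j\geq0}2^{-\max(i,j)\delta/2}S^{ij}\Big),
\]
with cancellative shifts, normalized paraproducts and $c=c(d,\delta)$.
\end{thm}

\subsection{Martingale inequalities}

Davis' inequality for $\ell^2$-valued martingale differences \cite{Da,HNVW} states that
\begin{equation}\label{davis}
\Big\|\sum_jd_j\Big\|_{L^1(\ell^2)}\lesssim\Big\|\Big(\sum_j\|d_j\|_{\ell^2}^2\Big)^{1/2}\Big\|_{L^1}.
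\end{equation}
If $\beta_k,F_k$ are constant on the cubes of $\D_{k+1}$, Fefferman's inequality \cite{Ga,FJ} states that
\[
\sum_k\int|\beta_kF_k|\lesssim\sup_m\Big\|E_{m+1}\sum_{k\geq m}|\beta_k|^2\Big\|_\infty^{1/2}\|(F_k)\|_{L^1(\ell^2)}.
\]
Take $\beta_k=\Delta_{k-i}b$ with $i\geq0$. Each of the first $i+1$ terms of the inner sum is $O(\|b\|_{BMO}^2)$, and so is the conditional expectation of the rest. Therefore
\begin{equation}\label{feff}
\sum_k\int|\Delta_{k-i}b|\,|F_k|\lesssim(i+1)^{1/2}\|b\|_{BMO}\|(F_k)\|_{L^1(\ell^2)}.
\end{equation}
As in \cite{FJ}, on the right of (\ref{feff}) one may replace $F_k$ by any $\tilde F_k\geq0$ that majorizes $|F_k|$ on at least half of each cube of $\D_{k+1}$. Indeed, $|F_k|^{1/2}\leq2M(\tilde F_k^{1/2})$, and the maximal function $M$ is bounded on $L^2(\ell^4)$.

\subsection{Product BMO}

We norm $H^1_{prod}(\R^{\vec d})$ by $\sum_R\|Rh\|_{L^1}$. Here $R$ runs over all products $R^1\cdots R^t$ in which $R^i$ is the identity or a Riesz transform in the $i$-th variable. The dual space is $BMO_{prod}$; see \cite{CF} and \cite[Section 3]{LPPW}.

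In one parameter, $H^1$ is the dual of the closure of $C_c$ in BMO \cite{CW}. Let $\beta_1=0,\beta_2,\ldots$ be uniformly dense in $\{\beta\in C_c(\R^d):\|\beta\|_{BMO}\leq1\}$. Then, for every $h\in L^1(\R^d)$,
\begin{equation}\label{norming}
\|h\|_{H^1}\approx\sup_n\operatorname{Re}\int\beta_nh,
\end{equation}
where both sides may be infinite.

\begin{lem}\label{tensor}
Let $a_n$ be finitely many bounded functions of $x_1$ such that $\|\sum s_na_n\|_{BMO}\leq1$ whenever $|s_n|\leq1$. Let $b_n$ be bounded functions of $x'=(x_2,\ldots,x_t)$ with $\|b_n\|_{BMO_{prod}}\leq1$. Then $\|\sum a_n\otimes b_n\|_{BMO_{prod}}\lesssim1$.
\end{lem}

\begin{proof}
For $h\in H^1_{prod}$ put $h_n(x')=\int a_n(x_1)h(x_1,x')\,dx_1$. If $R$ is one of the above products acting in $x'$, then $\sum_n|Rh_n(x')|\lesssim\|Rh(\cdot,x')\|_{H^1}$. Integration in $x'$ gives $\sum_n|\int b_nh_n|\leq\sum_n\|h_n\|_{H^1_{prod}}\lesssim\|h\|_{H^1_{prod}}$.
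\end{proof}

\section{Proof of the one-parameter estimate}

Let $X$ be a UMD space. A finite family of operators $C_n$ on $X$ is called \emph{unconditional} if $\|\sum s_nC_n\|\leq1$ whenever $|s_n|\leq1$. With $B_n(x,y)=\pair{C_nx}{y}$, this means that
\[
\sum_n|B_n(x,y)|\leq\|x\|_X\|y\|_{X^*}.
\]
An \emph{admissible symbol} is a function $\bb=\sum_nb_nC_n$, where $(C_n)$ is unconditional, $b_n\in L^\infty(\R^d)$ and $\|b_n\|_{BMO}\leq1$. For a scalar operator $T$ that is bounded on $L^p(\R^d;X)$, define
\[
\cU_{p,X}(T)=\sup\big\{\|[\bb,T]\|_{L^p(X)\to L^p(X)}:\bb\text{ admissible}\big\},\qquad\cU=\cU_{2,\ell^2}.
\]
Clearly $\cC_{p,X}(T)\leq\cU_{p,X}(T)=\cU_{p',X^*}(T^*)$. This section is devoted to the following estimate.

\begin{thm}\label{one}
{\rm(i)} If $T$ is a Calder\'on-Zygmund operator with a $\delta$-standard kernel, then $\cU_{p,X}(T)\lesssim\|T\|_{CZ}$.

{\rm(ii)} If $T$ is a Dini operator, then $\cU(T)\lesssim\|T\|_{Dini}$.
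\end{thm}

Our majorant is the bilinear square function
\[
G_n(f,g)^2=\sum_J|B_n(f,g_J)|^2h_J^2+\sum_I|B_n(f_I,g)|^2h_I^2+\sum_{I,J}|B_n(f_I,g_J)|^2h_I^2h_J^2.
\]

\begin{lem}\label{khin}
For finitely many $x_j\in X$, $y_k\in X^*$ and independent random signs $\epsilon_j$,
\begin{equation}\label{kh}
\sum_n\Big(\sum_{j,k}|B_n(x_j,y_k)|^2\Big)^{1/2}\lesssim\E\Big\|\sum_j\epsilon_jx_j\Big\|\;\E\Big\|\sum_k\epsilon_ky_k\Big\|.
\end{equation}
Consequently, $\sum_n\|G_n(f,g)\|_{L^1}\lesssim\|f\|_{L^p(X)}\|g\|_{L^{p'}(X^*)}$.
\end{lem}

\begin{proof}
By Khintchine's inequality in two independent sets of signs, the $n$-th term on the left of (\ref{kh}) is at most a constant times $\E|B_n(\sum\epsilon_jx_j,\sum\epsilon_k'y_k)|$. Summing over $n$ proves (\ref{kh}). Applied pointwise to the three parts of $G_n$, it gives
\[
\sum_nG_n(f,g)\lesssim\Big(\|f\|_X+\E\Big\|\sum_I\epsilon_If_Ih_I\Big\|_X\Big)\Big(\|g\|_{X^*}+\E\Big\|\sum_J\epsilon_Jg_Jh_J\Big\|_{X^*}\Big).
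\]
Now use H\"older's inequality and the unconditionality of the Haar expansion.
\end{proof}

As usual in commutator theory, we compare $\bb$ with the Haar multiplier
\[
\bD f=\sum_I\ave{\bb}_I\Delta_If=\sum_k(E_k\bb)\Delta_kf.
\]
The next lemma is the key step.

\begin{lem}\label{key}
For every admissible symbol, $\|\bb-\bD\|_{L^p(X)\to L^p(X)}\lesssim1$.
\end{lem}

\begin{proof}
Let $f,g$ have finite Haar expansions. Since $(\bb-\bD)f=\sum_k(\Delta_k\bb)E_{k+1}f$ and $\int\Delta_kb_n\,B_n(E_kf,E_kg)=0$, the pairing $\pair{(\bb-\bD)f}{g}$ equals
\[
\sum_n\sum_k\int\Delta_kb_n\big(B_n(E_{k+1}f,\Delta_kg)+B_n(\Delta_kf,E_{k+1}g)-B_n(\Delta_kf,\Delta_kg)\big).
\]
By (\ref{feff}) and Lemma \ref{khin}, it is enough to bound the $L^1(\ell^2_k)$ norm of each of the three sequences by $C\|G_n(f,g)\|_{L^1}$. This is immediate for the third one, and the first two are symmetric. For the first, write
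\[
B_n(E_{k+1}f,\Delta_kg)=B_n(f,\Delta_kg)-\sum_{j>k}B_n(\Delta_jf,\Delta_kg).
\]
The $\ell^2_k$ norm of the first term is pointwise $\lesssim G_n(f,g)$. The second term is the $k$-th coordinate of $\sum_jd_j$, where $d_j=(1_{k<j}B_n(\Delta_jf,\Delta_kg))_k$. For $k<j$ the function $\Delta_kg$ is constant on the cubes of $\D_j$, so the $d_j$ are $\ell^2$-valued martingale differences. Since $\sum_j\|d_j\|_{\ell^2}^2\lesssim G_n(f,g)^2$, inequality (\ref{davis}) finishes the proof.
\end{proof}

We now prove Theorem \ref{one}, starting with the model operators.

\subsection{Cancellative dyadic shifts}

Let $\bD^{(j)}f=\sum_k(E_k\bb-E_{k-j}\bb)\Delta_kf$. Then
\[
\pair{\bD^{(j)}f}{g}=\sum_{i=1}^j\sum_n\sum_k\int\Delta_{k-i}b_n\,B_n(\Delta_kf,\Delta_kg),
\]
so $\|\bD^{(j)}\|\lesssim j^{3/2}$ by (\ref{feff}) and Lemma \ref{khin}. Writing $\ave{\bb}_J-\ave{\bb}_I=(\ave{\bb}_J-\ave{\bb}_K)-(\ave{\bb}_I-\ave{\bb}_K)$ in the expansion of $[\bD,S^{ij}]$, we find
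\[
[\bb,S^{ij}]=[\bb-\bD,S^{ij}]+\bD^{(j)}S^{ij}-S^{ij}\bD^{(i)}.
\]
Hence $\cU_{p,X}(S^{ij})\lesssim(1+\max(i,j))^{5/2}$.

\subsection{Paraproducts}\label{secpara}

Let $\pi_a$ be normalized. By approximation we may assume that $a,f,g$ have finite Haar expansions. The identity $E_k(\bb f)-E_k\bb\,E_kf=\sum_{l\geq k}E_k(\Delta_l\bb\,\Delta_lf)$ gives
\[
[\bb,\pi_a]f=(\bb-\bD)\pi_af-\sum_k\Delta_ka\sum_{l\geq k}E_k(\Delta_l\bb\,\Delta_lf).
\]
Lemma \ref{key} handles the first term. The double sum, paired with $g$, is
\[
\sum_n\sum_l\int\Delta_lb_n\,F_{l,n},\qquad F_{l,n}=B_n\Big(\Delta_lf,\sum_{\ell(J)\geq2^{-l}}a_Jg_Jh_J^2\Big),
\]
and $F_{l,n}$ is constant on the cubes of $\D_{l+1}$. The sum of $a_Jg_Jh_J^2$ over all $J$ is $\pi_a^*g$, so
\[
|F_{l,n}|\leq|B_n(\Delta_lf,\pi_a^*g)|+\Big(\sum_{\ell(J)<2^{-l}}|a_J|^2h_J^2\Big)^{1/2}\Big(\sum_J|B_n(\Delta_lf,g_J)|^2h_J^2\Big)^{1/2}.
\]
The sum involving $|a_J|^2$ has average at most $1$ on each cube of $\D_{l+1}$. It is therefore at most $2$ on half of the cube. By (\ref{feff}) and the observation following it,
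\[
\sum_l\int|\Delta_lb_n|\,|F_{l,n}|\lesssim\|G_n(f,\pi_a^*g)\|_{L^1}+\|G_n(f,g)\|_{L^1}.
\]
Lemma \ref{khin} now gives $\cU_{p,X}(\pi_a)\lesssim1$, and the bound for $\pi_a^*$ follows by duality. Together with Theorem \ref{repre}, this proves Theorem \ref{one}(i).

\subsection{Dini kernels}

In the rest of this section $p=2$ and $X=\ell^2$, and we fix one grid. Put $\cN(A)=\|A\|+\cU(A)$. Scalar operators extend to $L^2(\ell^2)$ with the same norm, so $\cN$ is submultiplicative by the Leibniz rule. It is also invariant under transposition and lower semicontinuous under weak limits. We say that $A$ \emph{lives on} $[l,m)$ if $A=(E_m-E_l)A(E_m-E_l)$.

\begin{lem}\label{blocks}
{\rm(a)} If $A$ commutes with every $\Delta_I$, then $\cN(A)\lesssim\|A\|$.

{\rm(b)} If finitely many operators $A_l$ are given and $A_l$ lives on $[l,l+k)$, then $\cN(\sum_lA_l)\lesssim k\sup_l\cN(A_l)$.

{\rm(c)} Suppose that $A$ has a kernel $a$ supported in $|x-y|\lesssim2^{-j}$, and that $\ave{|a|^4}_{I\times J}^{1/4}\leq2^{jd}$ for all $I,J\in\D_j$. Then $\cN(A)\lesssim1$.
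\end{lem}

\begin{proof}
By Lemma \ref{key}, $[\bb,A]$ and $[\bD,A]$ differ by $O(\|A\|)$ for any $A$. In case (a), $[\bD,A]=0$.

For (b), Cauchy-Schwarz and $\sum_l\|(E_{l+k}-E_l)f\|_2^2=k\|f\|_2^2$ give $\|\sum A_l\|\leq k\sup\|A_l\|$. Since $\bD$ commutes with each $\Delta_j$, the operator $[\bD,A_l]$ also lives on $[l,l+k)$. Its norm is $O(\cN(A_l))$, so the same argument bounds $\sum_l[\bD,A_l]$.

For (c), fix $I,J\in\D_j$ at distance $O(2^{-j})$. By the H\"older and John-Nirenberg inequalities, both $a(x,y)$ and $(b_n(x)-b_n(y))a(x,y)$ have norm $O(1)$ in $L^2(I\times J)$. Expanding $f1_J$ and $g1_I$ in scalar orthonormal bases and using (\ref{kh}), we get
\[
|\pair{[\bb,A](f1_J)}{g1_I}|\lesssim\sum_n\|B_n(f(y),g(x))\|_{L^2(I\times J)}\lesssim\|f1_J\|_2\|g1_I\|_2.
\]
The same final bound holds for $\pair{A(f1_J)}{g1_I}$. Each cube occurs in boundedly many pairs, so we can sum by Cauchy-Schwarz.
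\end{proof}

For an operator $A$ with a bounded kernel supported within bounded distance of the diagonal, define
\[
\Theta A=A-\pi_{A1}-\pi_{A^*1}^*-\sum_I\Delta_IA\Delta_I.
\]
The map $\Theta$ is linear and commutes with transposition. This decomposition is in the spirit of T. Figiel \cite{Fi} and of A. Grau de la Herr\'an and T. Hyt\"onen \cite{GH}. To avoid a logarithmic loss, we estimate all complexities up to $k$ at once.

\begin{lem}\label{theta}
Let $k\geq1$. Suppose that finitely many operators $A_l=E_{l+k}A_lE_{l+k}$ have kernels bounded by $2^{ld}$ and supported in $|x-y|\lesssim2^{-l}$. Then $\cN(\sum_l\Theta A_l)\lesssim k$.
\end{lem}

\begin{proof}
Put $S_l=\Theta A_l$ and $P_j=\mathrm{Id}-E_j$. The functions $A_l1$ and $A_l^*1$ are $O(1)$ and are constant on the cubes of $\D_{l+k}$. Hence $S_l=E_{l+k}S_lE_{l+k}$, and $\cN(S_l)\lesssim1$ by Lemma \ref{blocks}(a),(c) and Section \ref{secpara}. Split
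\[
S_l=P_lS_lP_l+\sum_{j<l}\big(P_jS_l\Delta_j+\Delta_jS_lP_{j+1}\big).
\]
The first term lives on $[l,l+k)$, and $\cN(P_l)\lesssim1$. By Lemma \ref{blocks}(b), these terms contribute $O(k)$.

Let $j<l$, $I\in\D_j$ and $v_I=A_lh_I-h_IA_l1$. If $J\neq I$ is a cube with $\ell(J)\leq\ell(I)$, then $h_I$ is constant on $J$, and so $\pair{S_lh_I}{h_J}=\pair{v_I}{h_J}$. Also $\Delta_IS_lh_I=0$. Thus
\[
P_jS_lh_I=v_I-E_jv_I-\Delta_Iv_I.
\]
The function $v_I$ is $O(|I|^{-1/2})$. It vanishes outside an $O(2^{-l})$ neighborhood of the boundaries of the children of $I$, a set of measure $O(2^{j-l}|I|)$. The operators $E_j$ and $\Delta_I$ are local at scale $2^{-j}$ and bounded on $L^4$. Lemma \ref{blocks}(c), applied to the kernel $\sum_{I\in\D_j}(P_jS_lh_I)(x)h_I(y)$, therefore yields
\[
\cN(P_jS_l\Delta_j)\lesssim2^{(j-l)/4}.
\]
By transposition the same holds for $\Delta_jS_lP_{j+1}$. For fixed $r=l-j$, both operators live on $[j,j+r+k)$. Their total contribution is thus $\lesssim\sum_{r\geq1}(k+r)2^{-r/4}\lesssim k$.
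\end{proof}

Let $T$ be of type (K) with $\|T\|_{Dini}=1$. Choose a smooth radial $\chi$ supported in $1/2\leq|x|\leq2$ with $\sum_l\chi(2^lx)=1$ for $x\neq0$. Let $T_l$ have the kernel $K(x,y)\chi(2^l(x-y))$. The truncations $\sum_{|l|\leq N}T_l$ are uniformly bounded on $L^2$, and a subsequence converges weakly to $T$ plus a pointwise multiplication \cite[Chapter I, \S7]{St}. Multiplications commute with $\bb$, so we may assume that $T$ is such a finite sum.

The kernel of this sum and its transpose satisfy H\"ormander's condition uniformly in $N$. Hence $\|T1\|_{BMO}+\|T^*1\|_{BMO}\lesssim1$, and Section \ref{secpara} and Lemma \ref{blocks}(a) show that $\cN(T-\Theta T)\lesssim1$.

Put $T_{l,k}=E_{l+k}T_lE_{l+k}$. The kernel of $T_l-T_{l,k}$ is $O(2^{ld}\varepsilon_k)$, where $\varepsilon_k=\min\{1,\omega(C2^{-k})+2^{-k}\}$ if $C2^{-k}\leq1/2$, and $\varepsilon_k=1$ otherwise. This sequence is nonincreasing, and its sum is $O(1)$. We apply Lemma \ref{theta}, for each $k$, to the pieces of
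\[
T_l=T_{l,1}+\sum_{k=1,2,4,\ldots}(T_{l,2k}-T_{l,k}).
\]
The result is
\[
\cN(\Theta T)\lesssim1+\sum_{k=1,2,4,\ldots}k\varepsilon_k\lesssim1+\sum_{k\geq1}\varepsilon_k\lesssim1.
\]

\subsection{Dini multipliers}

Let $T$ be of type (M) with $\|T\|_{Dini}=1$. Take a real, even, smooth $\psi$ supported in $1/2\leq|\xi|\leq2$ with $\sum_l\psi(2^{-l}\xi)^2=1$ for $\xi\neq0$. Let $Q_l$ have the symbol $\psi(2^{-l}\xi)$. Part (i) applies uniformly to $T_\epsilon=\sum_l\epsilon_lQ_l$. Averaging over the signs, as O. Blasco and S. Pott \cite{BP} do for Haar multipliers, we see that
\[
\bb-\sum_lQ_l\bb Q_l=\E\,[\bb,T_\epsilon]T_\epsilon
\]
has norm $O(1)$. It remains to bound $\sum_lQ_l[\bb,T]Q_l$. By Cauchy-Schwarz and dilation, it suffices to show that $|\pair{[\bb,T]f}{g}|\lesssim\|f\|_2\|g\|_2$ when $\hat f,\hat g$ are supported in $1/2\leq|\xi|\leq2$.

In this pairing only the frequencies $|\xi|\leq4$ of $\bb$ matter. So we may replace $\bb$ by $\sum_{r=-3}^N\bb^r+\mathbf e_N$, where $\bb^r=Q_{-r}^2\bb$, and $\mathbf e_N$ has spectrum in $|\xi|\leq2^{-N}$ and norm $O(\|\bb\|_\infty)$. Since $\|Q_{-r}^2b_n\|_\infty\lesssim1$, unconditionality gives $\|\bb^r\|_\infty\lesssim1$.

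Fix $r$, and partition the annulus into its intersections $q$ with a grid of cubes of side $2^{-r}$. Put $\hat f_q=1_q\hat f$ and $\hat g_q=1_{-q}\hat g$. Then $\pair{[\bb^r,T]f_q}{g_{q'}}=0$ unless $\operatorname{dist}(q,q')\leq2^{1-r}$. In the latter case $\sigma$ differs from a constant $c$ by $O(\varepsilon_r)$ on $q\cup q'$, with $\varepsilon_r$ as above. Replacing $T$ by $T-c$, we obtain
\[
|\pair{[\bb^r,T]f_q}{g_{q'}}|\lesssim\varepsilon_r\|f_q\|_2\|g_{q'}\|_2.
\]
Summation over $q,q'$ gives $|\pair{[\bb^r,T]f}{g}|\lesssim\varepsilon_r\|f\|_2\|g\|_2$. The same argument shows that the contribution of $\mathbf e_N$ tends to $0$ as $N\to\infty$. Since $\sum_r\varepsilon_r\lesssim1$, Theorem \ref{one} is proved.\qed

\section{Proof of the main theorem}\label{secmain}

We prove Theorems \ref{main} and \ref{umd} together. Let $X_i=L^p(\R^{d_1}\times\cdots\times\R^{d_i};E)$, which is a UMD space. Define bilinear maps $\cB_i:X_i\times X_i^*\to L^1$ by $\cB_1(f,g)=\pair{T_1f}{g}_E-\pair{f}{T_1^*g}_E$ and
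\[
\cB_i(f,g)(\cdot,x)=\cB_{i-1}\big(T_if(x),g(x)\big)-\cB_{i-1}\big(f(x),T_i^*g(x)\big),\qquad x\in\R^{d_i}.
\]
Here $f$ and $g$ are viewed as functions of $x$ with values in $X_{i-1}$ and $X_{i-1}^*$. For bounded $b$,
\begin{equation}\label{dual}
\pair{[\ldots[[M_b,T_1],T_2]\ldots,T_t]f}{g}=\int b\,\cB_t(f,g).
\end{equation}
Let $K_i$ be the norm of $\cB_i$ as a map into $H^1_{prod}$. By (\ref{norming}), $K_1\lesssim\cC_{p,E}(T_1)$. We claim that
\begin{equation}\label{step}
K_i\lesssim K_{i-1}\,\cU_{p,X_{i-1}}(T_i).
\end{equation}

We may assume that $0<K_{i-1}<\infty$. Let $y$ denote the first $i-1$ variables, and let $R$ be one of the products of Riesz transforms in these variables. The map $B=K_{i-1}^{-1}R\cB_{i-1}$ has norm at most $1$ from $X_{i-1}\times X_{i-1}^*$ to $L^1(dy)$. For $f,g$ of norm one, set
\[
h(\cdot,x)=K_{i-1}^{-1}R\cB_i(f,g)(\cdot,x)=B(T_if(x),g(x))-B(f(x),T_i^*g(x)).
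\]
With $\beta_n$ as in (\ref{norming}), fix $N$. Partition the $y$-space into measurable sets $Y_1,\ldots,Y_N$ so that, for $y\in Y_n$, the index $n$ maximizes $\operatorname{Re}\int\beta_n(x)h(y,x)\,dx$ among $1,\ldots,N$. Define operators on the reflexive space $X_{i-1}$ by
\[
\pair{C_nu}{v}=\int_{Y_n}B(u,v)\,dy.
\]
Since the $Y_n$ are disjoint, $(C_n)$ is unconditional. Thus $\bb=\sum_{n\leq N}\beta_nC_n$ is admissible, and
\[
\int\max_{n\leq N}\operatorname{Re}\int\beta_n(x)h(y,x)\,dx\,dy=\operatorname{Re}\pair{[\bb,T_i]f}{g}\leq\cU_{p,X_{i-1}}(T_i).
\]
Monotone convergence and (\ref{norming}) give $\int\|h(y,\cdot)\|_{H^1}\,dy\lesssim\cU_{p,X_{i-1}}(T_i)$. This controls the $L^1$ norms of $h$ and of its Riesz transforms in $x$. Summing over $R$ proves (\ref{step}).

Theorem \ref{umd} follows from (\ref{dual}), (\ref{step}) and Theorem \ref{one}(i). If $p=2$ and $E=\C$, each $X_i$ is isometric to $\ell^2$, and Theorem \ref{one}(ii) gives the upper estimate of Theorem \ref{main}. Since $\cB_t(f,g)\in H^1_{prod}$, formula (\ref{dual}) defines the commutator for every $b\in BMO_{prod}$, with the same bound.

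For the lower estimate take $b=b_1\otimes\cdots\otimes b_t$. The commutator is $\bigotimes_i[M_{b_i},T_i]$, and $\|b\|_{BMO_{prod}}\lesssim\prod_i\|b_i\|_{BMO}$ by Lemma \ref{tensor}. Finally, $\cC(T_i)=0$ only if $T_i$ commutes with all bounded functions, that is, only if it is a pointwise multiplication.\qed

\begin{proof}[Proof of Corollary \ref{rough}]
The symbol is homogeneous of degree $0$. For $|\xi|=1$ it equals $\int\Omega(\theta)\lambda(\xi\cdot\theta)\,d\theta$, where $\lambda(s)=-\log|s|-\frac{i\pi}2\operatorname{sgn}s$. Let $\Omega_0$ be the part of $\Omega$ where $|\Omega|\leq1$, and for $k\geq1$ let $\Omega_k$ be the part where $2^{k-1}<|\Omega|\leq2^k$. Denote the corresponding integrals by $\sigma_k$. Splitting at $|\xi\cdot\theta|=2^{-4k}$ gives
\[
|\sigma_k|\lesssim A_k:=(k+1)\|\Omega_k\|_1+2^{-k}.
\]
For unit vectors with $|\xi-\eta|=s$, splitting at $|\xi\cdot\theta|=2s$ gives $\int|\lambda(\xi\cdot\theta)-\lambda(\eta\cdot\theta)|\,d\theta\lesssim s^{1/2}$. Hence (M) holds with $\omega(s)=C\sum_k\min(A_k,2^ks^{1/2})$, and $[\omega]\lesssim\sum_k(k+1)A_k<\infty$.
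\end{proof}

\begin{rem}\label{chirp}
Let $\chi\neq0$ be smooth and supported in $[1,1.1]$. The symbol $\chi(\xi)\sum_{k\geq1}k^{-3}e^{i2^k\xi^2}$ satisfies (M), because its $k$-th term has Dini norm $O(k^{-2})$. By stationary phase, for large $k$ the kernel has size $k^{-3}2^{-k/2}$ on an interval of length comparable to $2^k$. The operator is therefore unbounded on $L^p$ for all $p\neq2$. By extrapolation, it is not bounded on all $A_2$-weighted spaces either.
\end{rem}

\section{Construction of the counterexample}

We first realize any unconditional family inside the commutators of one operator. We then construct an operator that has weighted bounds but for which $\cU$ is infinite.

Fix a smooth $\phi$ with $1_{[-1,1]}\leq\phi\leq1_{[-2,2]}$. For $Q=[c-r,c+r]$, put $\phi_Q(x)=\phi((x-c)/r)$. If finitely many intervals have pairwise disjoint outer halves $Q\setminus\frac12Q$, then
\begin{equation}\label{bumps}
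\Big\|\sum_Qs_Q\phi_Q\Big\|_{BMO}\lesssim\max_Q|s_Q|.
\end{equation}
Indeed, for $h\in H^1$, the number $|\int h\phi_Q|$ is controlled by the integral over $Q\setminus\frac12Q$ of the smooth nontangential maximal function of $h$.

\begin{lem}\label{realize}
Let $C_1,\ldots,C_M$ be an unconditional family on the Hilbert space $\C^q$. There are an operator $T$ on $\R$ with compactly supported kernel, bounded functions $a_k$, and an isometry $V:\C^q\to L^2(\R)$ such that
\[
\|T\|_{L^p\to L^p}+\cC_p(T)\leq c_p,\qquad\Big\|\sum_ks_ka_k\Big\|_{BMO}\lesssim\max_k|s_k|,\qquad V^*[a_k,T]V=C_k.
\]
Here $1<p<\infty$, and the constants do not depend on $M$, $q$ or the family.
\end{lem}

\begin{proof}
Let $L_k=(8M)^{M+1-k}$ for $1\leq k\leq M+1$, and let $\Sigma=\{\pm1\}^M$. For $z\in\Sigma$ put
\[
x_k(z)=\sum_{l\leq k}z_l2^{L_l},\qquad I_z=x_M(z)+[0,1).
\]
With the $1$-periodic Rademacher functions $r_j$, define $\iota F=\sum_z1_{I_z}\sum_{j=1}^qF_j(z)r_j$ for $F:\Sigma\to\C^q$. By Khintchine's inequality, $\iota:\ell^p(\Sigma;\C^q)\to L^p$ and $\iota^*:L^p\to\ell^p(\Sigma;\C^q)$ have norms $O(1)$. Also $\iota^*\iota=\mathrm{Id}$. Let $\E_k$ denote averaging over $z_{k+1},\ldots,z_M$, and set
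\[
T=\iota\tau\iota^*,\qquad\tau=\sum_{k=1}^ML_k^{-1}C_k\,z_k\E_{k-1}.
\]
Then $\|\tau\|\leq\sum_kL_k^{-1}\leq1$.

\emph{The commutator bound.} Let $\|b\|_{BMO}\leq1$ and $\tilde b(z)=\ave{b}_{I_z}$. The H\"older, John-Nirenberg and Khintchine inequalities give $\|b\iota-\iota\tilde b\|\lesssim1$ for every $p$. The transposed estimate follows, so it suffices to bound $[\tilde b,\tau]$.

Write $\tilde b=\E_0\tilde b+\sum_l\gamma_lz_l$, where $\gamma_l$ depends only on $z_1,\ldots,z_{l-1}$. Two intervals $I_z$ sharing these coordinates are at distance at most $2^{L_l+2}$. Hence $|\gamma_l|\lesssim L_l$. The commutator $[\gamma_lz_l,z_k\E_{k-1}]$ vanishes for $l<k$, and the terms with $l>k$ contribute $O(\sum_k\sum_{l>k}L_l/L_k)=O(1)$. For $l=k$ the commutator is $\gamma_k(\E_{k-1}-d_k)$, where $d_k=\E_k-\E_{k-1}=z_k\E_{k-1}z_k$.

Put $U_k=\sum_{l\leq k}L_l^{-1}\gamma_lC_l$. This matrix depends only on $z_1,\ldots,z_{k-1}$, and $\|U_k\|\lesssim1$ by unconditionality. Summation by parts turns the terms with $l=k$ into
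\[
\sum_k(U_k-U_{k-1})(\E_{k-1}-d_k)=U_M-\sum_k(2U_k-U_{k-1})d_k.
\]
The last sum is a martingale transform with bounded predictable multipliers. It is bounded on $\ell^p(\Sigma;\C^q)$ by the square function inequalities for Hilbert space valued martingales. Thus $\cC_p(T)\leq c_p$.

\emph{The functions $a_k$.} Define
\[
a_k=4\sum_{z_1,\ldots,z_k}z_k\sum_{L_k/4<j\leq L_k/2}\phi_{x_k(z)+[-2^j,2^j]}.
\]
Distinct centers of generation $k$ are at least $2^{L_k}$ apart, so their bumps have disjoint supports. The interval $I_z$, and the intervals of later generations with the same $z_1,\ldots,z_k$, lie within distance $2^{L_{k+1}+1}\leq2^{j-1}$ of $x_k(z)$. So all the outer halves are disjoint, and (\ref{bumps}) gives the BMO estimate. Moreover $a_k=L_kz_k$ on $I_z$, whence $[a_k,T]=\iota[L_kz_k,\tau]\iota^*$.

Let $V\xi$ be the image under $\iota$ of the constant function $2^{-M/2}\xi$. The function $[z_k,z_l\E_{l-1}]1$ has mean $1$ if $k=l$ and mean $0$ otherwise. Therefore $V^*[a_k,T]V=C_k$.
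\end{proof}

\begin{lem}\label{bad}
There is an operator $T_2$ on $\R$ with $\cU(T_2)=\infty$ such that, for all $1<p<\infty$, $\cC_p(T_2)<\infty$ and $T_2$ is bounded on $L^p(w)$ for every $w\in A_p$.
\end{lem}

\begin{proof}
For an integer $\kappa\geq2$, let $D=2^{\kappa+3}$, choose a prime $q\geq(\kappa D)^2$, and put $N=q^\kappa$. List the polynomials over $\mathbb F_q$ of degree at most $\kappa$ without constant term as $P_0,\ldots,P_{N-1}$. Consider the unit vectors
\[
u_x=q^{-1/2}\big(e^{2\pi iP_x(j)/q}\big)_{j=1}^q,\qquad0\leq x<N.
\]
Weil's bound \cite{We} says that $|\sum_je^{2\pi iP(j)/q}|\leq(\deg P-1)\sqrt q$ if $1\leq\deg P<q$. Hence the Hermitian inner products satisfy $|(u_x|u_y)|\leq1/D$ for $x\neq y$.

\emph{The operator.} Let $w_j$ equal $e^{2\pi iP_x(j)/q}$ on $[x/N,(x+1)/N)$ and vanish outside $[0,1)$. For $1\leq m\leq\kappa$,
\[
\int\Big|\sum_j\xi_jw_j\Big|^{2m}\leq m!\,|\xi|^{2m}.
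\]
Indeed, after expanding, only pairs of $m$-tuples with the same first $\kappa$ power sums modulo $q$ survive. By Newton's identities, such tuples are permutations of each other. Define
\[
S_\kappa f=\sum_{j=1}^q\Big(\int_2^3fr_j\Big)w_j.
\]
By the moment bound and Khintchine's inequality, $\sup_\kappa\|S_\kappa\|_{L^r[0,3]\to L^s[0,3]}<\infty$ for all $r>1$ and $s<\infty$. (The finitely many $\kappa<s/2$ do not affect this.)

Let $T_2$ be the direct sum of the $S_\kappa$, translated to the intervals $Q_\kappa=[3\kappa,3\kappa+3)$. H\"older's inequality bounds the norm of a summand on $L^p(w)$ by
\[
C_{r,s}\|w\|_{L^{(s/p)'}(Q_\kappa)}^{1/p}\|w^{-1}\|_{L^{r/(p-r)}(Q_\kappa)}^{1/p},\qquad 1<r<p<s<\infty.
\]
For $w\in A_p$, this is uniformly bounded when $r$ is near $1$ and $s$ is large, by the reverse H\"older inequalities for $w$ and $w^{1-p'}$. Subtracting $\ave{b}_{Q_\kappa}$ from $b$ on each $Q_\kappa$ and using the H\"older and John-Nirenberg inequalities gives $\cC_p(T_2)<\infty$. Since $\cU(T_2)\geq\cU(S_\kappa)$, it remains to show that $\cU(S_\kappa)\gtrsim\kappa$.

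\emph{The symbol.} For $n=(\rho,\epsilon)\in\{0,\ldots,D-1\}\times\{\pm1\}^N$, define $C_n:\C^q\to\C^N$ and $b_n:\R\to\R$ by
\[
C_n\xi=2^{-N}\sum_{x\equiv\rho}\epsilon_x(\xi|u_x)e_x,\qquad b_n(y)=\sum_{x\equiv\rho}\epsilon_x\sum_{j=1}^\kappa\phi\big(2^{-j}(Ny-x)\big).
\]
Congruences are modulo $D$, and both $\C^q$ and $\C^N$ are regarded as subspaces of $\ell^2$. By (\ref{bumps}), $\|b_n\|_{BMO}\lesssim1$. If $|s_n|\leq1$, then
\[
\sum_ns_nC_n\xi=\sum_xt_x(\xi|u_x)e_x,\qquad t_x=2^{-N}\sum_\epsilon s_{(\rho,\epsilon)}\epsilon_x\quad(x\equiv\rho).
\]
Bessel's inequality gives $\sum_{x\equiv\rho}|t_x|^2\leq1$ for each $\rho$. The number $\|\sum s_nC_n\|^2$ is the norm of the matrix $(t_x\bar t_y(u_y|u_x))_{x,y}$. Its diagonal has norm at most $1$, and the rest has Hilbert-Schmidt norm at most $D^{-1}\sum_x|t_x|^2\leq1$. Thus $\bb=\sum_nb_nC_n$ is an absolute constant times an admissible symbol.

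As $\bb$ vanishes on $[2,3]$, we have $[\bb,S_\kappa]=\bb S_\kappa$. The function $f=q^{-1/2}1_{[2,3)}(r_j)_{j=1}^q$ has norm $1$ in $L^2(\C^q)$. For $y\in[x/N,(x+1)/N)$ we have $S_\kappa f(y)=u_x$, and $b_{(\rho,\epsilon)}(y)=\kappa\epsilon_x$ when $\rho\equiv x$. So the $e_x$-coordinate of $\bb(y)S_\kappa f(y)$ equals $\kappa$. Hence $\|[\bb,S_\kappa]f\|_2\geq\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Take $T_2$ from Lemma \ref{bad}. Its proof provides, for each $m\geq1$, an admissible symbol $\sum_kb_kC_k$ on a finite-dimensional Hilbert space whose commutator with $T_2$ has norm at least $4^m$. Apply Lemma \ref{realize} to $(C_k)$, and call the resulting operator $T^{(m)}$. By Lemma \ref{tensor}, $b=\sum_ka_k\otimes b_k$ has product BMO norm $O(1)$. On the other hand,
\[
(V^*\otimes\mathrm{Id})\,[[M_b,T^{(m)}],T_2]\,(V\otimes\mathrm{Id})=\sum_kC_k\otimes[b_k,T_2].
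\]
Hence $\cC(T^{(m)},T_2)\gtrsim4^m$.

Translate the $T^{(m)}$ so that they act on disjoint intervals, and put $T_1=\sum_m2^{-m}T^{(m)}$. Then $\|T_1\|_{L^p\to L^p}+\cC_p(T_1)\leq c_p$ for all $p$. Restricting the first variable to the $m$-th interval shows that $\cC(T_1,T_2)\gtrsim2^m$ for every $m$.
\end{proof}

\begin{rem}
Combining this argument with (\ref{step}), one obtains for every bounded operator $T$ on $L^2(\R^d)$
\[
\cU(T)\approx\sup\{\cC(T_1,T):T_1\text{ bounded on }L^2(\R),\ \cC(T_1)\leq1\}.
\]
Thus the one-parameter condition $\cU(T)<\infty$ describes exactly the operators that can be paired with an arbitrary one.
\end{rem}

\end{document}
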